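\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On weakly generic types, almost periodicity, and groups in $o$-minimal and $NIP$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}
\newcommand{\R}{\mathbb R}

\begin{document}
\maketitle

\begin{abstract}
We determine all groups definable in $o$-minimal expansions of real closed fields for which every weakly generic type is almost periodic. The criterion is algebraic, does not depend on the model, and needs no amenability hypothesis. It implies the $o$-minimal case of a conjecture of Yao and Zhang. We also prove the conjecture of Pillay and Yao that the two classes of types agree for every $NIP$ group with a definable $f$-generic type.
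\end{abstract}

\section{Introduction and preliminaries}

Let $G$ be a group definable over a model $M$, and let $G(M)$ act on the type space $S_G(M)$ by left translation. Outside stable theories there are two natural replacements for the generic types. The {\em almost periodic} types are those which lie in a minimal subflow, and the {\em weakly generic} types are the limits of these. Newelski \cite[Problem 5.4]{New} asked whether the two classes can differ in an $o$-minimal or $NIP$ theory.

In this paper ``$o$-minimal'' means an $o$-minimal expansion of a real closed field $R$. In that setting let $H$ be the maximal normal torsion-free definable subgroup of $G^0$, and let $C=G^0/H$. Then $G$ is definably amenable just if $C$ is definably compact. For such groups Pillay and Yao \cite{PY} proved that the two classes agree over a saturated model if $C$ is trivial or $\dim H\leq 1$. They obtained the same over the Shelah expansion $M^{ext}$ of any model when $G=C\times H$, and they showed that the classes differ for $S^1\times(\R,+)^2$.

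The closest later work is that of Yao and Zhang \cite{YZ}. Call a group {\em stationary} if each weakly generic type over a small model has only one global weakly generic extension. The notion goes back to Petrykowski \cite{Pet}, who studied it for powers of one-dimensional groups. Yao and Zhang replaced ``$\dim H\leq 1$'' by ``$H$ is stationary'' and removed the splitting assumption. They also found further counterexamples among semialgebraic direct products over $\R$. They conjectured \cite[Conjecture 1]{YZ} that stationarity is necessary as well as sufficient, when $G$ is definably amenable and $C$ is nontrivial. The $p$-adic form of this converse is the subject of \cite{YZ2}.

We settle the problem for all $o$-minimal groups. A torsion-free definable group has a definable composition series with one-dimensional factors. We call a one-dimensional group {\em additive} if it is definably isomorphic to $(R,+)$.

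\begin{Theorem}\label{main}
Let $T$ be $o$-minimal, $M$ any model of $T$, and $G$ any group definable over $M$. With $H$ and $C$ as above, the following are equivalent.
\newline
(i) Every weakly generic type in $S_G(M)$ is almost periodic.
\newline
(ii) Every weakly generic type in $S_G(M^{ext})$ is almost periodic.
\newline
(iii) Either $G^0$ is torsion-free, or $G$ has boundedly many global weakly generic types.
\newline
(iv) Either $C$ is trivial, or $C$ is definably compact and $H$ is abelian with at most one additive composition factor.
\end{Theorem}

As $M$ may be saturated, this covers both the global and the local case. The theorem contains the $o$-minimal case of the Yao--Zhang conjecture. It also shows that the classes differ for {\em every} group which is not definably amenable, such as $SL_2(\R)$. As a further illustration, consider $S^1\times(\R,+)\times(\R^{>0},\cdot)^k$. In the real field the classes agree for all $k$, whereas in the real exponential field they agree only for $k=0$.

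Condition (iv) comes from the following classification.

\begin{Theorem}\label{stat}
Let $T$ be $o$-minimal and $H$ a torsion-free definable group. Then $H$ is stationary iff it has boundedly many global weakly generic types, iff it is abelian with at most one additive composition factor.
\end{Theorem}

The $NIP$ counterparts of torsion-free groups are the $dfg$ groups, namely the definably amenable groups with a definable global $f$-generic type. Pillay and Yao conjectured \cite[Section 1.3]{PY} that all global weakly generic types of a $dfg$ group are almost periodic. This was known for $o$-minimal groups \cite{PY} and for groups definable over ${\mathbb Q}_p$ \cite{Yao,PY2}. We prove it in general, and over every model.

\begin{Theorem}\label{dfg}
Let $T$ be $NIP$ and $G$ a $dfg$ group defined over a model $M$. Then every weakly generic type in $S_G(M)$ or in $S_G(M^{ext})$ is almost periodic.
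\end{Theorem}

The positive results are in Sections 2 and 3, and the negative ones in Sections 4 and 5. They are put together in Section 6. The rest of this section lists what we take from the literature. Throughout, $\bar M$ is a monster model, a global type is a type over $\bar M$, and ``definable'' allows parameters.

\subsection{Topological dynamics}

A subset of $G(M)$ is {\em generic} if finitely many of its left translates cover $G(M)$. A definable set $X$ is {\em weakly generic} if there is a nongeneric definable $Y$ with $X\cup Y$ generic, and a type is weakly generic if all its members are. We write $[X]$ for the clopen subset of $S_G(M)$ given by $X$. A subflow is a nonempty closed $G(M)$-invariant set.

\begin{Fact}[{\cite{New}, \cite[Sections 1 and 5]{PY}}]\label{dyn}
(i) The set of weakly generic types is the closure of the set of almost periodic types. A weakly generic type over $M$ has a weakly generic extension over any $N\succ M$.
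\newline
(ii) If $X$ is generic then $[X]$ meets every subflow. If $[X]$ meets a minimal subflow, then finitely many translates of $[X]$ cover that subflow.
\newline
(iii) A type $p$ is almost periodic iff $\{g\in G(M):X\in gp\}$ is generic for every $X\in p$.
\newline
(iv) ($NIP$) If all weakly generic types in $S_G(M^{ext})$ are almost periodic, then the same holds in $S_G(M)$.
\end{Fact}

\subsection{$NIP$ and definable amenability}

\begin{Fact}\label{nip}
Let $T$ be $NIP$ and $G$ definable over $M$.
\newline
(i) (Shelah; \cite{CPS}) $Th(M^{ext})$ is $NIP$ and eliminates quantifiers. Definable amenability of $G$, and the subgroup $G^{00}$, are preserved on passing from $T$ to $Th(M^{ext})$.
\newline
(ii) (\cite[Lemma 3.18]{CPS}) A definable type over a model $N$ has a unique extension to a type over $N^{ext}$.
\newline
(iii) (\cite{CS}) If $G$ is definably amenable, a global type is weakly generic iff it is $f$-generic, iff its stabilizer is $G^{00}$.
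\newline
(iv) (\cite[proof of Lemma 1.15]{PY}) If $q$ is a definable global $f$-generic type, then $G^{00}=G^0$. Moreover for each $Z\in q$ there is a definable subgroup $K$ of finite index with $Z\in gq$ for all $g\in K$.
\end{Fact}

\subsection{$o$-minimality}

Here $T$ is $o$-minimal, and $R$ is the field of the model in which we are working. We use definable choice freely. Definable groups carry their group topology. In this topology definable subgroups are closed, and definable surjective homomorphisms are continuous and open.

\begin{Fact}[\cite{PSta,CP}]\label{tf}
Let $H$ be a torsion-free definable group of dimension $n$.
\newline
(i) $H$ is definably homeomorphic to $R^n$, and its definable quotients are torsion-free.
\newline
(ii) There is a definable series $1=H_0\lhd\dots\lhd H_n=H$ with one-dimensional torsion-free factors.
\newline
(iii) If $n=1$, then $H$ is definably isomorphic to a divisible ordered abelian group whose underlying ordered set is $(R,<)$. It has no proper nontrivial definable subgroup.
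\newline
(iv) (\cite[Remark 1.20]{PY}) In $S_H(M)$ and in $S_H(M^{ext})$, the weakly generic types are exactly the $H(M)$-invariant types.
\end{Fact}

By (iii) and the Jordan--H\"older argument, the factors in (ii) do not depend on the series. We always present one-dimensional torsion-free groups as in (iii). Using (i) we fix a ``norm'' $\|\cdot\|$ on $H$, with closed balls $K_r$. A set is {\em bounded} if it lies in a definably compact set, equivalently in some $K_r$.

A {\em curve} in a definable set is the germ at $+\infty$ of a definable map from $R$ to that set. A bounded curve has a limit. For curves in an abelian torsion-free group we write $\gamma\equiv\delta$ if $\gamma-\delta$ is bounded. Call a definable group {\em rigid} if it is definably isomorphic to a finite (possibly empty) product of one-dimensional torsion-free groups, none of them additive.

\begin{Fact}[Miller--Starchenko]\label{MS}
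A definable family of curves in a rigid group meets only finitely many $\equiv$-classes.
\end{Fact}

\noindent
{\em Explanation.} It is enough to treat a single nonadditive factor $E$, defined over $M$. Curves in $E$ are germs of maps $E\to E$. View $\bar M$, with the elements of $M$ named, as an $o$-minimal expansion of the ordered group $E$. The dichotomy of \cite{MS} says that either $E$ is the additive group of a definable real closed field, or every definable map $E\to E$ differs from an $M$-definable endomorphism by a map with a finite limit at $+\infty$. In the first case the field is definably isomorphic to $R$ by \cite{OPP}, so $E$ would be additive. Hence the second case holds, and compactness gives finiteness.

\vspace{2mm}
\noindent
If $T$ is power bounded then $(R^{>0},\cdot)$ is not additive. We will not need to know whether nonadditive groups occur in exponential structures.

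\begin{Fact}\label{structure}
(i) (\cite[Propositions 2.6 and 4.6]{CP}) Let $G$ be definably connected, with maximal normal torsion-free definable subgroup $H$. Then $G$ is definably amenable iff $G/H$ is definably compact. Otherwise $G$ has a nonabelian definably simple quotient which is not definably compact.
\newline
(ii) (\cite{PPS1,PPS2,OPP}) An infinite nonabelian definably simple group is definably isomorphic to a semialgebraic subgroup of some $SL_n(R)$ whose Zariski closure is semisimple.
\newline
(iii) (\cite{HPP}, \cite[Chapters 7 and 8]{Sim}) A definably compact group $C$ defined over $M$ has a left invariant Keisler measure $\mu$ for which the definable sets of positive measure are exactly the generic ones. The measure is generically stable. So for each definable family of subsets of $C$ and each real $\epsilon>0$, some finite subset of $C(M)$ meets every member of the family of measure at least $\epsilon$.
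\end{Fact}

\begin{Fact}[{\cite[Theorem 1.1]{YZ}}]\label{YZfact}
Let $1\to H\to G\to C\to 1$ be an exact sequence definable over $M$, with $H$ torsion-free and $C$ definably compact. If $H$ is stationary, then $G$ is stationary and every weakly generic type in $S_G(M^{ext})$ is almost periodic.
\end{Fact}

\section{The $dfg$ case}

This section is the proof of Theorem \ref{dfg}. Fix a weakly generic $p\in S_G(M^{ext})$ and a set $X\in p$. By Fact \ref{dyn}(iii) and (iv), it suffices to show that $\{g\in G(M):X\in gp\}$ contains a subgroup of finite index.

Let $N^*\succ M^{ext}$ be a monster model of $Th(M^{ext})$, and let $N$ be its reduct to the language of $T$. Write $X^*$ for the interpretation of $X$ in $N^*$. Extend $p$ to a weakly generic type $p'\in S_G(N^*)$, and put
$$Y=\{g\in G(N):X^*\in gp'\}.$$
By Fact \ref{nip}, $p'$ is fixed by $G^0(N)$. So $Y$ is a union of cosets of $G^0(N)$, and it contains $G^0(N)$.

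\vspace{2mm}
\noindent
{\em Claim.} $Y$ is externally definable in $N$.
\newline
{\em Proof.} Let $X$ be the trace on $G(M)$ of a formula $\phi(x,b)$. On each finite set, $X$ agrees with $\phi(x,b')$ for some $b'$ in $M$. This transfers to $X^*$ and $N$. Given a finite $F\subseteq G(N)$, realize a suitable finite part of $p'$ by some $a\in G(N)$, so that $g\in Y$ iff $ga\in X^*$ for all $g\in F$. Thus on each finite set $Y$ agrees with an instance of $\phi(x\cdot y,z)$. Compactness gives the claim.

\vspace{2mm}
Let $q\in S_G(N)$ be a definable $f$-generic type. After a translation we may assume that it concentrates on $G^0$. By saturation each member of $q$ meets $G^0(N)$, and so meets $Y$. Hence $q$ has an extension over $N^{ext}$ containing $Y$. By Fact \ref{nip}(ii) it has no extension containing the complement of $Y$. Therefore $Z(N)\subseteq Y$ for some $Z\in q$.

Let $K$ be given for $Z$ by Fact \ref{nip}(iv), and let $g\in K(N)$. The type $gq$ contains $Z$ and concentrates on $gG^0$. By saturation $Z(N)$ meets $gG^0(N)$. So $Y$ meets this coset, and $g\in Y$. It follows that $X\in gp$ for all $g$ in $K(N)\cap G(M)$, which has finite index in $G(M)$. This proves Theorem \ref{dfg}.

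\section{The stationary case}

From now on $T$ is $o$-minimal. In this section all groups are abelian, torsion-free, and written additively. We show that such a group is stationary if it has at most one additive factor.

The first lemma uses the limit construction of Peterzil and Steinhorn \cite{PSte}. In dimension two the splitting in its proof is due to Edmundo \cite[Section 5]{Edm}.

\begin{Lemma}\label{split}
If $H$ has at most one additive factor, then it has a definable subgroup $U$, trivial or additive, such that $H/U$ is rigid.
\end{Lemma}

\begin{proof}
We first show that if $L\leq A$ is rigid and $Q=A/L$ is one-dimensional, then $L$ has a definable complement in $A$. Take a definable section $\sigma:Q\to A$. For $a\in Q$ define a curve in $L$ by
$$c_a(s)=\sigma(s+a)-\sigma(s)-\sigma(a),$$
where $s+a$ is computed in $Q$.

For any curve $\delta$ in $L$, the $b\in Q$ with $\delta(s+b)\equiv\delta(s)$ form a subgroup. It has finite index by Fact \ref{MS}, so it is all of the divisible group $Q$. Hence
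$$c_{a+b}(s)\equiv c_a(s+b)+c_b(s)\equiv c_a(s)+c_b(s).$$
So the map sending $a$ to the $\equiv$-class of $c_a$ is a homomorphism. Its image is finite by Fact \ref{MS}, and therefore trivial. Thus $\lim_{s\to\infty}(\sigma(s+a)-\sigma(s))$ exists for every $a$. As a function of $a$, this limit is a definable homomorphic section of $A\to Q$.

By induction, a group with no additive factor is rigid. Suppose now that $H_j/H_{j-1}$ is the only additive factor of $H$. Then $H_{j-1}$ is rigid, so $H_j=H_{j-1}\oplus U$ with $U$ additive. The group $H/U$ has no additive factor, so it is rigid.
\end{proof}

We do not claim that $U$ has a complement. The next lemma is the main step, and it does not need one.

\begin{Lemma}\label{curves}
Suppose $H$ has at most one additive factor. Let $(\gamma_t)_{t\in I}$ be a definable family of curves in $H$, with $I$ infinite. Then there are distinct $a,b\in I$ and a bounded set $B$ such that for every $r$ there are $s,s'>r$ with $\gamma_a(s')-\gamma_b(s)\in B$.
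\end{Lemma}

\begin{proof}
Let $\pi:H\to L=H/U$ be given by Lemma \ref{split}. By Fact \ref{MS} we may shrink $I$ to an infinite definable set on which all $\pi\gamma_t$ are $\equiv$-equivalent to one curve $\delta$. Let $\sigma$ definably choose a point of least norm in each fibre of $\pi$. As $\pi$ is open, $\sigma$ takes bounded sets to bounded sets. Replacing $\gamma_t$ by $\gamma_t-\sigma(\pi\gamma_t-\delta)$ therefore does not affect the conclusion. So we may assume that $\pi\gamma_t=\delta$ for all $t$.

Now $u_{ab}=\gamma_b-\gamma_a$ is a curve in $U$. If it is bounded for some $a\neq b$, we are done. Otherwise $U=(R,+)$, and we can order $I$ linearly by declaring $a\prec b$ when $u_{ab}\to+\infty$. For $a\prec b$ the germ $u_{ab}$ has a compositional inverse. The curves $\delta\circ u_{ab}^{-1}$ form a definable family in $L$, so they fall into finitely many classes. By Ramsey's theorem there are $a\prec b\prec c\prec d$ with $\delta\circ u_{ad}^{-1}\equiv\delta\circ u_{bc}^{-1}$.

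Put $\phi=u_{ad}^{-1}\circ u_{bc}$. Then $\phi\to+\infty$ and $\delta\circ\phi\equiv\delta$. The equation $u_{ad}\circ\phi=u_{bc}$ can be rewritten as
$$\gamma_a\circ\phi-\gamma_b=\gamma_d\circ\phi-\gamma_c.$$
Call this curve $e$.

The group $L$ is a product of ordered groups, and each coordinate of $\delta$ is eventually monotone. Hence there is a definably compact $K\subseteq H$, containing $0$, such that $\delta(s')-\delta(s)\in\pi(K)$ whenever $s$ is large and $s'$ lies between $s$ and $\phi(s)$. Let $K^+=K+U^{\geq0}$ and $K^-=K+U^{\leq0}$. These sets are closed, and their union is $\pi^{-1}(\pi(K))$. Their intersection $B$ is bounded, because $(K-K)\cap U$ is bounded.

The curve $e$ is eventually in $K^+$ or eventually in $K^-$. In the first case fix a large $s$ and consider the path
$$s'\mapsto\gamma_a(s')-\gamma_b(s),$$
with $s'$ running from $s$ to $\phi(s)$. It is continuous and stays in $K^+\cup K^-$. It starts at $-u_{ab}(s)\in K^-$ and ends at $e(s)\in K^+$, so it meets $B$. In the second case use the path $s'\mapsto\gamma_d(s')-\gamma_c(s)$, which goes from $u_{cd}(s)\in K^+$ to $e(s)\in K^-$. The pair $d,c$ is then as required.
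\end{proof}

To obtain curves from types, we show that weak genericity in $H$ is a definable condition. For the rest of the section we work in $\bar M$.

\begin{Lemma}\label{thin}
If $W\subseteq H$ is definable with $\dim W<\dim H$, and $K$ is definably compact, then $W+K\neq H$.
\end{Lemma}

\begin{proof}
We use induction on $\dim H$. If $H$ is trivial then $W$ is empty. Otherwise take a one-dimensional definable subgroup $E$, and let $\pi:H\to H/E$ be the quotient map. Let $m(z)$ be the supremum of the norm on $W\cap\pi^{-1}(z)$, or $0$ if this set is empty. There is a definable $W'\subseteq H/E$ with $\dim W'<\dim H/E$, outside which the fibres of $W$ are finite and $m$ is continuous.

By induction there is $g\in H$ such that $\pi(g-K)$ misses $W'$. So $m\leq r$ on $\pi(g-K)$ for some $r$. As $E$ is unbounded, there is $x\in E$ such that $g+x-K$ misses $K_r$. Then $g+x-K$ misses $W$, that is, $g+x\notin W+K$.
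\end{proof}

Call a definable $X\subseteq H$ {\em large} if it contains a translate of $K_r$ for every $r$. This is a first order condition on the parameters of $X$.

\begin{Lemma}\label{large}
$X$ is large iff it belongs to a global weakly generic type.
\end{Lemma}

\begin{proof}
If $X$ is large, its translates have the finite intersection property. So $[X]$ contains a subflow, and hence a weakly generic type.

Conversely, suppose $X$ belongs to a weakly generic type. That type is invariant by Fact \ref{tf}(iv), so the translates of $X$ have the finite intersection property. Suppose that $X$ contains no translate of some ball $K$. We may assume $0\in K$. Since $K$ is definably connected, $X\subseteq\partial X-K$, where $\partial X$ is the boundary of $X$. Let $n=\dim H$ and
$$W=\{(y_0-h,\dots,y_n-h):y_i\in\partial X,\ h\in H\}\subseteq H^{n+1}.$$
Then $\dim W\leq(n+1)(n-1)+n<\dim H^{n+1}$. For any $g_0,\dots,g_n\in H$ there is $h$ with $g_i+h\in X$ for all $i$. Thus $W-K^{n+1}=H^{n+1}$, which contradicts Lemma \ref{thin}.
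\end{proof}

\begin{Proposition}\label{stationary}
If $H$ is abelian and torsion-free with at most one additive factor, then $H$ is stationary.
\end{Proposition}

\begin{proof}
Let $N$ be a small model over which $H$ is defined, and let $f:H\to R$ be $N$-definable. Let $S_f$ be the set of $t\in R$ such that $\{x:|f(x)-t|<\epsilon\}$ is large for every $\epsilon>0$. This set is $N$-definable.

\vspace{2mm}
\noindent
{\em Claim I.} $S_f$ is finite, and hence contained in $N$.
\newline
{\em Proof.} For $t\in S_f$ and $s>0$, definably choose $\gamma_t(s)$ so that $|f-t|<1/s$ on $\gamma_t(s)+K_s$. If $S_f$ is infinite, take $a$, $b$ and $B$ from Lemma \ref{curves}. We obtain arbitrarily large $s,s'$ with $\gamma_a(s')\in\gamma_b(s)+K_s$. Then $f(\gamma_a(s'))$ is within $1/s'$ of $a$ and within $1/s$ of $b$. This is impossible, as $a\neq b$.

\vspace{2mm}
\noindent
{\em Claim II.} Let $h$ realize a global weakly generic type. Then either $|f(h)|>\bar M$, or $f(h)$ is infinitesimally close over $\bar M$ to a point of $N$.
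\newline
{\em Proof.} If not, then by Claim I $f(h)$ lies in an interval $[a,b]$ with endpoints in $\bar M$ which misses $S_f$. By Lemma \ref{large}, $f^{-1}[a,b]$ is large. Let $t$ be the infimum of the definable set of $c\in[a,b]$ for which $f^{-1}[a,c]$ is large. Given $\epsilon>0$, some weakly generic type contains $f^{-1}[a,t+\epsilon/2]$, and none contains $f^{-1}[a,t-\epsilon/2]$. So $\{x:|f(x)-t|<\epsilon\}$ is large. Thus $t\in S_f\cap[a,b]$, a contradiction.

\vspace{2mm}
Now let $h,h'$ realize global weakly generic types with the same restriction to $N$, and let $u\in\bar M\setminus N$ be a single element. By Claim II, $f(h)-u$ and $f(h')-u$ have the same sign for every $N$-definable $f$. By $o$-minimality, $h$ and $h'$ have the same type over the model $dcl(N,u)$. Repeating the argument over this model, and so on, we see that they have the same type over $N$ together with any finite tuple. So $tp(h/\bar M)=tp(h'/\bar M)$.
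\end{proof}

\section{The nonstationary case}

We now work in an arbitrary model $M$, and groups need not be abelian. We will detect the failure of stationarity by a function which is asymptotically invariant under translation. The model for this is the slope $y_2/y_1$ on $(\R,+)^2$, which appears in \cite[Section 4]{PY}. Definable functions play a related role in \cite{YZ2}.

\begin{Definition}
A {\em modulus} on a definable group $G$ is a definable function $f:G\to R$ for which there is a definable family $(\gamma_t)_{0<t<1}$ of curves in $G$ such that
$$\lim_{s\to\infty}f(g\gamma_t(s))=t\quad\text{for all }g\in G\text{ and }0<t<1.$$
\end{Definition}

\begin{Lemma}\label{modulus}
(i) Let $f$ be a modulus on $G$ and let $0<t<1$. Then some subflow of $S_G(M)$ is contained in $[\,|f-t|<\epsilon\,]$ for every $\epsilon>0$ in $M$. Moreover $G$ has unboundedly many global weakly generic types.
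\newline
(ii) If a definable subgroup or a definable quotient of $G$ has a modulus, then so does $G$.
\end{Lemma}

\begin{proof}
(i) Take the orbit closure of $tp(\gamma_t(s)/M)$, where $s>M$. Being a modulus is a first order property, so the same construction applies over $\bar M$. There it gives pairwise disjoint subflows, one for each $t\in(0,1)$ in $\bar M$, and each contains a weakly generic type.

(ii) For a quotient, pull back the function and lift the curves. For a subgroup $G'$, definably choose a representative $r(g)$ of each coset $gG'$, and put $\eta(g)=r(g)^{-1}g$. Then $\eta:G\to G'$ satisfies
\begin{equation}\label{eta}
\eta(gh)=\eta(g)h\quad\text{for all }g\in G,\ h\in G'.
\end{equation}
If $f$ is a modulus on $G'$, then $f\circ\eta$ is a modulus on $G$, with the same curves.
\end{proof}

\begin{Lemma}\label{two}
A torsion-free group with at least two additive factors has a modulus.
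\end{Lemma}

\begin{proof}
Let $H_i/H_{i-1}$ and $H_j/H_{j-1}$ be additive, with $i<j$. It suffices to find a modulus on $H_j$. Let $\alpha:H_i\to(R,+)$ and $\chi:H_j\to(R,+)$ be the quotient maps, with definable sections $\tau$ and $\sigma$ respectively. Take $\eta:H_j\to H_i$ as in (\ref{eta}) and put $\xi=\alpha\circ\eta$. For $g\in H_j$ and $h\in H_i$ we have
$$\xi(gh)=\xi(g)+\alpha(h),\qquad\chi(gh)=\chi(g).$$

We first find a single definable function $v$ which eventually bounds $F(g,s)=|\xi(g\sigma(s))|$ for each $g$. Partition $H_j$ into finitely many cells $D$, each with a continuous definable $b:D\to R$, such that $F$ is continuous on $\{(g,s):g\in D,\ s\geq b(g)\}$. Write $D$ as the union of an increasing definable family of closed bounded sets $D_r$. Let
$$v_D(s)=\max\{F(g,s):g\in D_s,\ b(g)\leq s\},$$
with value $0$ if the set is empty. Then $v(s)=s+\sum_Dv_D(s)$ is as required. It is eventually positive, continuous and increasing.

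Let $u(s)=sv(s)$. For large $z$ we have $u(z+1)-u(z)\geq v(z)$. Define
$$\gamma_t(s)=\sigma(s)\cdot\tau\big(u((1+t)s)\big),\qquad f(x)=\frac{u^{-1}(\xi(x))}{\chi(x)}-1,$$
with $f(x)=0$ where this is undefined. Fix $g$ and $t$, let $s$ be large, and put $z=(1+t)s$. Then $\chi(g\gamma_t(s))=s+\chi(g)$, and
$$|\xi(g\gamma_t(s))-u(z)|=F(g,s)\leq v(s)\leq v(z-1).$$
So $u^{-1}(\xi(g\gamma_t(s)))$ is within $1$ of $z$. Hence $f(g\gamma_t(s))\to t$.
\end{proof}

\begin{Proposition}\label{nomodulus}
A torsion-free group $H$ with no modulus is abelian and has at most one additive factor.
\end{Proposition}

\begin{proof}
The second assertion is Lemma \ref{two}. For the first, note that the affine group $\{x\mapsto ax+b:a>0\}$ of $R$ has the modulus $f(g)=g^{-1}(0)$. Indeed, if $\gamma_t(s)$ is the map $x\mapsto s(x-t)$, then $f(g\gamma_t(s))=t+g^{-1}(0)/s$.

We use induction on $n=\dim H$, the case $n\leq1$ being clear. The normal subgroup $A=H_{n-1}$ has no modulus, so it is abelian. Take $U\leq A$ as in Lemma \ref{split}, and write $A/U=E_1\times\dots\times E_m$ with each $E_i$ nonadditive. A nontrivial definable homomorphism between one-dimensional torsion-free groups is an isomorphism. So there is no nontrivial definable homomorphism, in either direction, between an additive group and a rigid group. In particular every conjugate of $U$ has trivial image in $A/U$, and $U$ is normal in $H$.

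Suppose $U$ is not central. Then $H$ acts on $U=(R,+)$ through a nontrivial definable homomorphism $\chi:H\to R^{>0}$. Choose $g$ with $\chi(g)\neq1$, and let $B$ be its centralizer. Then $B\cap U$ is trivial and $\chi(B)=R^{>0}$. So the subgroup $UB=U\rtimes B$ maps onto the affine group. This contradicts Lemma \ref{modulus}(ii). Hence $U$ is central.

The automorphisms of $A/U$ induced by $H$, restricted to any $E_i$, form a definable family of curves in $A/U$. Two definable homomorphisms $E_i\to A/U$ with bounded difference are equal. By Fact \ref{MS}, $H$ therefore induces only finitely many automorphisms of $A/U$. As $H$ is definably connected, it acts trivially on $A/U$.

For $g\in H$, the map $x\mapsto gxg^{-1}x^{-1}$ now induces a homomorphism $A/U\to U$, which must be trivial. So $A$ is central. The centralizer of any $g\notin A$ properly contains $A$, so it equals $H$ by Fact \ref{tf}(iii). Thus $H$ is abelian.
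\end{proof}

\noindent
{\em Proof of Theorem \ref{stat}.} A stationary group has boundedly many global weakly generic types, as these are determined by their restrictions to a small model. Such a group has no modulus, by Lemma \ref{modulus}(i). Propositions \ref{nomodulus} and \ref{stationary} complete the circle of implications. \qed

\section{Weakly generic types which are not almost periodic}

In the example of \cite[Section 4]{PY}, the slope on $\R^2$ is compared with the size of an arc of $S^1$. A modulus takes the place of the slope. The next definition provides a substitute for the arcs.

\begin{Definition}
A {\em gauge} on $G$ consists of a definable function $\rho:G\to R$ and a nonempty set $J\subseteq(0,1]$ with no least element, such that the sets $B_t=\{g:\rho(g)<t\}$ have the following properties.
\newline
(a) $B_t$ is generic for each $t\in J$.
\newline
(b) For any $g_1,\dots,g_k\in G$ there is $t\in J$ such that $G\setminus\bigcup_ig_iB_t$ is generic.
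\end{Definition}

The set $J$ need not be definable. A gauge on a definable quotient of $G$ pulls back to a gauge on $G$.

\begin{Proposition}\label{criterion}
If $G$ has both a modulus and a gauge, then $S_G(M)$ contains a weakly generic type which is not almost periodic.
\end{Proposition}

\begin{proof}
Let $f$ be the modulus, and let $X=\{g:\rho(g)<f(g)\}$. For each $t\in J$ choose $t'\in J$ with $t'<t$. Lemma \ref{modulus}(i), applied to $(t+t')/2$, gives a minimal subflow $Y_t\subseteq[t'<f<t]$. By (a) there is $p_t\in Y_t\cap[B_{t'}]$. Then $p_t$ is almost periodic and contains $X$.

Let $p$ be a cluster point of the $p_t$ as $t$ decreases in $J$. Then $p$ is weakly generic and contains $X$. Let $Y$ be the closure of its orbit. Fix $t\in J$. For every $r\leq t$ in $J$, the whole orbit of $p_r$ lies in $[f<t]$. Hence $Y\subseteq[f<t]$. It follows that
$$Y\cap[X]\subseteq[B_t]\quad\text{for every }t\in J.$$

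If $Y$ were minimal, it would be covered by finitely many translates $g_i(Y\cap[X])$. We would then have $Y\subseteq\bigcup_i[g_iB_t]$ for all $t\in J$. This contradicts (b), since a generic set meets every subflow.
\end{proof}

\begin{Lemma}\label{compact}
An infinite definably compact group $C$ has a gauge.
\end{Lemma}

\begin{proof}
Let $\mu$ be as in Fact \ref{structure}(iii). Partition $C$ into cells, and identify each cell of positive dimension with a power of $(0,1)$. Let $\rho:C\to(0,1)$ be the first coordinate on these cells, and $1/2$ elsewhere. The fibres of $\rho$ have dimension less than $\dim C$, so they are not generic and have measure $0$. Put $J=\{t\in(0,1]:\mu(B_t)>0\}$. Then $1\in J$ and (a) holds.

Given a real $\epsilon>0$, choose a finite $F\subseteq C(M)$ meeting every set $\{a<\rho<b\}$ of measure at least $\epsilon$. List $\rho(F)\cup\{0,1\}$ as $t_0<\dots<t_m$. Then $\mu(B_{t_{i+1}})-\mu(B_{t_i})<\epsilon$ for each $i$. So the first $t_i$ which lies in $J$ satisfies $\mu(B_{t_i})<\epsilon$.

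Thus $\inf_{t\in J}\mu(B_t)=0$. In particular $J$ has no least element. For (b), take $t\in J$ with $\mu(B_t)<1/k$.
\end{proof}

A simple noncompact group supplies both ingredients. We use the classical device of a rank one limit of matrices, familiar from the theory of proximal actions. The image of the limit gives the gauge, and its kernel gives the modulus.

\begin{Lemma}\label{simple}
A nonabelian definably simple group $S$ which is not definably compact has both a gauge and a modulus.
\end{Lemma}

\begin{proof}
Take $S\leq SL_n(R)$ as in Fact \ref{structure}(ii). It is closed and not definably compact, so it contains a curve $\gamma$ whose matrix norm tends to infinity. The curve $\gamma/\|\gamma\|$ has a nonzero limit $A$, of rank $r$ say. Then $\Lambda^r\gamma/\|\gamma\|^r$ tends to $\Lambda^rA$, which has rank one.

By semisimplicity, $\Lambda^rR^n$ is a direct sum of irreducible $S$-modules. Each is preserved by $\Lambda^rA$, so $\Lambda^rA$ has rank one on some summand $V$. On a one-dimensional summand $S$ acts trivially, and there the limit is $0$. So $\dim V\geq2$. Choose a basis of $V$, and from now on regard elements of $S$ as matrices acting on $V$. We have
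$$c(s)\gamma(s)\to vw$$
for a positive definable function $c$, a nonzero column $v$, and a nonzero row $w$.

By irreducibility the vectors $gv$ span $V$, and the rows $wg$ span its dual. As $S$ is definably connected, the projective points $[v]$ and $[w]$ therefore have infinite orbits. On each of the two projective spaces, let $d$ be a semialgebraic metric inducing the usual topology.

\vspace{2mm}
\noindent
{\em The gauge.} Put $\rho(g)=d(g[v],[v])$ and $J=(0,1]$. Choose $h_1,\dots,h_m\in S$ such that the rows $wh_i$ span the dual of $V$. There is $\epsilon>0$ in $R$ such that $\max_i|wh_ix|\geq\epsilon$ for all unit vectors $x$. Also $c(s)\gamma(s)h_ix\to(wh_ix)v$, uniformly for such $x$. So given $t>0$ we can find $s$ such that for every nonzero $x$, some $\gamma(s)h_i[x]$ is at distance less than $t$ from $[v]$. Taking $x=gv$ shows that the sets $(\gamma(s)h_i)^{-1}B_t$ cover $S$. This is (a).

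Given $g_1,\dots,g_k$, choose $g_0$ with $g_0[v]\neq g_i[v]$ for $1\leq i\leq k$. By continuity, $g_0B_t$ is disjoint from $g_1B_t\cup\dots\cup g_kB_t$ when $t$ is small. As $g_0B_t$ is generic, (b) follows.

\vspace{2mm}
\noindent
{\em The modulus.} The function $g\mapsto d([wg],[w])$ is continuous and nonconstant, and it vanishes at $1$. So its image contains $[0,\ell]$ for some $\ell>0$. Definably choose $a_t\in S$ with $d([wa_t],[w])=t\ell$, and let $\gamma_t(s)=\gamma(s)a_t$. Let $\kappa(g)$ be the projective class of the first row of $g$ of largest norm, and put $f(g)=d(\kappa(g),[w])/\ell$.

For any $g\in S$ we have $c(s)g\gamma_t(s)\to(gv)(wa_t)$. This limit is a nonzero matrix whose rows are all multiples of $wa_t$. So $\kappa(g\gamma_t(s))\to[wa_t]$, and $f(g\gamma_t(s))\to t$.
\end{proof}

\section{The classification}

{\em Proof of Theorem \ref{main}.} A point of a flow is almost periodic for a group iff it is almost periodic for a given normal subgroup of finite index \cite[Chapter 1]{Aus}. As a $G^0(M)$-flow, $S_G(M)$ is a finite disjoint union of right translates of $S_{G^0}(M)$. The same is true over $M^{ext}$ and over $\bar M$. So none of (i)--(iv) changes on replacing $G$ by $G^0$, and we assume that $G$ is definably connected.

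Assume (iv). If $C$ is trivial then (iii) holds, and Fact \ref{tf}(iv) gives (ii). Otherwise $C$ is definably compact and $H$ is stationary by Proposition \ref{stationary}, so Fact \ref{YZfact} gives (ii) and (iii). Also (ii) implies (i), by Fact \ref{dyn}(iv).

Now assume that (iv) fails. Then $G$ is not torsion-free. We claim that $G$ has both a modulus and a gauge. Suppose first that $C$ is definably compact. It is nontrivial and definably connected, hence infinite, so Lemma \ref{compact} provides a gauge. By Proposition \ref{nomodulus} $H$ has a modulus, and by Lemma \ref{modulus}(ii) so does $G$. If $C$ is not definably compact, then by Fact \ref{structure}(i) $G$ has a quotient to which Lemma \ref{simple} applies. The gauge and the modulus both pull back to $G$.

In either case (i) fails by Proposition \ref{criterion}, and hence (ii) fails. Finally (iii) fails by Lemma \ref{modulus}(i). \qed

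\begin{Remark}\em
The ambient field cannot be dropped from Theorem \ref{main}. Place two real closed fields $R_1$, $R_2$ one after the other, separated by a point and with no further structure. The result is $o$-minimal in the general sense. For $G=S^1(R_1)\times(R_2,+)^2$, the flow $S_G(M)$ is the product of the flows of the two factors, so its almost periodic points form a closed set. But $G$ is definably connected, has torsion, and has unboundedly many global weakly generic types.
\end{Remark}

Two parts of Theorem \ref{main} are unaffected by this example. We do not know whether they hold in the generality of Theorem \ref{dfg}.

\begin{Question}
Let $G$ be definable in an $NIP$ theory. If all its global weakly generic types are almost periodic, must $G$ be definably amenable? If it has only boundedly many global weakly generic types, must they all be almost periodic?
\end{Question}

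\end{document}
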